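\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Stability and Integrable Data for a\\
Nonlocal Conservation Law of Slow Erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the nonlocal conservation law that describes slow
erosion in a granular flow. For BV data bounded away from the singular
value $-1$, Amadori and Shen constructed global solutions and proved
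$\L^1$ stability with a constant $e^{Lt}$. We show that a change of the
time variable turns the equation into a local Hamilton--Jacobi equation.
Under the same assumptions on the erosion function $f$, we deduce that
$e^{Lt}$ can be replaced by $1+Lt$ for all times, that this rate is optimal,
and that the total variation is bounded uniformly in time. We also prove
global existence, uniqueness and continuous dependence for all data
$\bar q>-1$ such that $\bar q$ and $f(\bar q)$ are integrable.
\end{abstract}

\section{Introduction}

The subject of this paper is the nonlocal problem
\begin{equation}\label{eq}
q_t+\big(k\,f(q)\big)_x=0,\qquad
k(t,x)\doteq\exp\int_x^0 f(q(t,y))\,dy,\qquad q(0,x)=\bar q(x),
\end{equation}
posed for $t\ge0$ and $x\in\R_-=(-\infty,0]$. The erosion function
$f\in C^2(-1,+\infty)$ satisfies
\begin{equation}\label{f}
f(0)=0,\qquad f'>0,\qquad f''<0,\qquad \lim_{q\to-1}f(q)=-\infty,\qquad
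\lim_{q\to+\infty}\frac{f(q)}{q}=0 .
\end{equation}
Waves leave the domain through $x=0$, so that no condition is needed there.

With $f(q)=q/(1+q)$, the equation was obtained by Amadori and Shen
\cite{AS1} as a limit of the two-layer model of Hadeler and Kuttler \cite{HK}.
The quantity $1+q$ is the slope of a pile of grains, and $t$ measures the
mass that has been poured on it. The general class \eqref{f} was treated
in \cite{AS}, for data in the first of the three sets
$\D\subset\B\subset\X$ given by
\begin{align*}
\D=\D_{C_0,\kappa_0}&\doteq
 \{q:\ q\ge\kappa_0,\ \ \tv\{q\}\le C_0,\ \ \|q\|_{\L^1}\le C_0\},\\
\B=\B_{C_0,\kappa_0}&\doteq
 \{q:\ \kappa_0\le q\le C_0,\ \ \|q\|_{\L^1}\le C_0\},\\
\X&\doteq\{q\in\L^1(\R_-):\ q>-1\ \text{a.e.},\ \ f(q)\in\L^1(\R_-)\}.
\end{align*}
Here $C_0>0$ and $-1<\kappa_0\le0$. According to \cite[Theorem~1]{AS}, every
$\bar q\in\D$ generates a global BV entropy solution, and for each $T>0$
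there is $L=L(T,C_0,\kappa_0)$ such that two such solutions satisfy
\begin{equation}\label{old}
\|q_1(t)-q_2(t)\|_{\L^1}\le e^{Lt}\,\|\bar q_1-\bar q_2\|_{\L^1},
\qquad 0\le t\le T .
\end{equation}
This is the only earlier result on \eqref{eq} that our proofs use. The
exponent $L$ involves the total variation of the solutions, and the
estimate for the latter in \cite{AS} itself allows exponential growth.

Well-posedness in BV for the Cauchy problem was proved by front tracking
in \cite{AS2}. For $f(q)=q/(1+q)$, Coclite and Jannelli \cite{CJ} studied the
asymptotic profile when $f(\bar q)\in\L^\infty$, and obtained existence by
compensated compactness when $f(\bar q)\in\L^\sigma$ with $\sigma\ge3$. A
convergent numerical scheme is given in \cite{CGSc}, and traveling waves are
analyzed in \cite{GS}. The papers \cite{SZ,CGS,BS} deal with erosion functions
of linear growth, for which the pile develops vertical walls; that regime
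is excluded by \eqref{f} and is not considered here. To our knowledge,
neither a subexponential version of \eqref{old} nor well-posedness
in $\X$ was known.

Our notion of solution is that of \cite{AS}, with the BV and pointwise
bounds removed.

\begin{definition}\label{def}
A function $q$ is an \textbf{entropy weak solution} of \eqref{eq} if:
\begin{itemize}
\item[\bf(H1)] $q\in C([0,\infty);\L^1(\R_-))$, $q(0)=\bar q$, $q(t)\in\X$ for
all $t$, and $\|f(q(t))\|_{\L^1}$ is bounded on bounded time intervals;
\item[\bf(H2)] the conservation law in \eqref{eq} and, for every $\alpha>-1$,
the Kru\v{z}kov inequality
\begin{equation}\label{kru}
\partial_t|q-\alpha|+\partial_x\big[k\,|f(q)-f(\alpha)|\big]
+\operatorname{sign}(q-\alpha)\,k_x f(\alpha)\le0
\end{equation}
hold in the sense of distributions for $t>0$, $x<0$.
\end{itemize}
\end{definition}

All terms are locally integrable, because $k_x=-kf(q)$. Our main result is
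the following.

\begin{theorem}\label{main}
Assume \eqref{f}, and let $C_0>0$, $-1<\kappa_0\le0$. There are constants
$L,c_0>0$, depending only on $f,C_0,\kappa_0$, such that the following holds.
\begin{itemize}
\item[(a)] For every $\bar q\in\X$, problem \eqref{eq} has exactly one entropy
weak solution $q$. If $\bar q_n\to\bar q$ in $\L^1$ and
$\|f(\bar q_n)\|_{\L^1}$ is bounded, then the corresponding solutions converge
to $q$ in $C([0,T];\L^1)$ for every $T$.
\item[(b)] If $\bar q_1,\bar q_2\in\D$, then for all $t\ge0$ one has
$\tv\{q_i(t)\}\le L$ and
\begin{equation}\label{new}
\|q_1(t)-q_2(t)\|_{\L^1(\R_-)}\le(1+Lt)\,\|\bar q_1-\bar q_2\|_{\L^1(\R_-)} .
\end{equation}
\item[(c)] If $\bar q_1,\bar q_2\in\B$, then for all $t\ge0$ and every interval
$I\subset\R_-$ of length $R$,
\begin{equation}\label{loc}
\|q_1(t)-q_2(t)\|_{\L^1(I)}\le\big(1+L(t+R)\big)\,
\|\bar q_1-\bar q_2\|_{\L^1(\R_-)} .
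\end{equation}
If in addition both data vanish for $x<-R$, then \eqref{new} holds with the
time-independent constant $1+LR$ in place of $1+Lt$.
\item[(d)] For every $t>0$ there are distinct $\bar q_1,\bar q_2\in\D$ with
$\|q_1(t)-q_2(t)\|_{\L^1}\ge c_0\,t\,\|\bar q_1-\bar q_2\|_{\L^1}$.
\end{itemize}
\end{theorem}

Thus the best Lipschitz constant on $\D$ is exactly of order $1+t$.
Statements (a), (b), (d) and estimate \eqref{loc} also hold on the whole
line, see Subsection~\ref{sec:line}.

The proof rests on the fact that the nonlocal term can be eliminated.
Since $q_t=k_{xx}$, there is a potential $U$ with $U_t=k$ and $U_{xx}=q$.
As $k>0$, we may take $U$ in place of $t$ as an independent variable.
Writing $U_x=V(x,U)$, we find the \emph{local} equation
\begin{equation}\label{HJ}
V_x+VV_U=\phi(-V_U),\qquad \phi\doteq f^{-1}.
\end{equation}
Consequently $V$ is the value function of a control problem in which $k$ does
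not appear. This gives uniqueness. It also gives a formula for the
derivative of the solution with respect to the data, from which
\eqref{new} follows with no Gronwall argument in time.

Other changes of variables for this model are used in \cite{CGS,GS}; they
lead to equations that are still nonlocal. Our control problem is an instance
of the variational principle of Herglotz, see \cite{CCWY,WWY}. We argue
directly, since there is a state constraint and $V$ is not known to be
Lipschitz. The use of $q/f(q)$ to bound $q$ along characteristics is taken from
\cite{AS}. We also adapt three classical devices, for which we refer to
\cite{Br,Da}: Oleinik's one-sided estimate, Lax's compactness argument through
the feet of backward characteristics, and the estimate of $\L^1$ distances by
linearization along a path of solutions.

In Section~\ref{sec:2} we derive \eqref{HJ} and construct backward
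characteristics for an arbitrary entropy weak solution. Theorem~\ref{main} is
proved in Section~\ref{sec:3}. A consequence of the entropy condition that is
needed in Section~\ref{sec:2} is established in the Appendix.

\section{Local formulation for a given solution}\label{sec:2}

In this section $q$ is any entropy weak solution, and $\mu$ is any number with
\[
\mu\ge\|f(\bar q)\|_{\L^1}+(1+f'(0))\|\bar q\|_{\L^1}.
\]
We write $s^\pm=\max\{\pm s,0\}$ and $f_\infty=\sup f\in(0,+\infty]$. The
function $\Gamma(p)\doteq p/f(p)$, with $\Gamma(0)=1/f'(0)$, is strictly
increasing and tends to $+\infty$ as $p\to+\infty$.

\subsection{A-priori bounds}

\begin{lemma}\label{apriori}
For all $t,R\ge0$,
\begin{equation}\label{bounds}
\int_{-\infty}^{-R}|q(t)|\,dx\le\int_{-\infty}^{-R}|\bar q|\,dx,\qquad
\|f(q(t))\|_{\L^1}\le\mu,\qquad e^{-\mu}\le k\le e^{\mu}.
\end{equation}
For $t>0$, define $\kappa(t)\in(-1,0)$ by
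$\int_{-1}^{\kappa(t)}f(\alpha)^{-2}d\alpha=e^{-\mu}t$. Then
\begin{equation}\label{lower}
q(t,\cdot)\ge\max\{\kappa(t),\ \operatorname{ess\,inf}\bar q\}\qquad\text{a.e.}
\end{equation}
If $f_\infty<\infty$, then for every $\alpha>0$
\begin{equation}\label{equi}
\|(q(t)-\alpha)^+\|_{\L^1}\le\|(\bar q-\alpha)^+\|_{\L^1}
+\mu e^\mu f_\infty^2\,t/\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Combining \eqref{kru} with the conservation law, and taking a one-sided limit
in $\alpha$, we get
\begin{equation}\label{semi}
\partial_t(q-\alpha)^\pm+\partial_x\big[k\,(f(q)-f(\alpha))^\pm\big]
\le\pm\mathbf 1_{\{\pm(q-\alpha)>0\}}\,k\,f(q)f(\alpha).
\end{equation}
The fluxes are nonnegative, and they are integrable in $x$ if $\pm\alpha\ge0$.
In that case we can integrate over $(-\infty,-R)$ and drop the boundary term.
The choice $\alpha=0$ gives the first bound in \eqref{bounds}. For
$\alpha\le0$ we find that $m(t,\alpha)\doteq\|(q(t)-\alpha)^-\|_{\L^1}$ does
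not increase in time. Hence $q\ge\operatorname{ess\,inf}\bar q$, and
\[
\|f(q(t))^-\|_{\L^1}=f'(0)\,m(t,0)+\int_{-1}^0|f''(\alpha)|\,m(t,\alpha)\,d\alpha
\]
does not increase either. Since $f(q)^+\le f'(0)q^+$, the rest of
\eqref{bounds} follows. Estimate \eqref{equi} comes from \eqref{semi} and
$|\{q(t)>\alpha\}|\le\mu/\alpha$.

Finally, $m$ is continuous and $m_\alpha=|\{q(t)<\alpha\}|$ for a.e.\ $\alpha$.
By \eqref{semi}, $m_t+e^{-\mu}f(\alpha)^2m_\alpha\le0$ in distributions on
$(0,\infty)\times(-1,0)$. Since $\kappa'=e^{-\mu}f(\kappa)^2$, for $0<s<t$ we
obtain $m(t,\kappa(t))\le m(s,\kappa(s))\le m(0,\kappa(s))$. The last quantity
vanishes as $s\to0$.
\end{proof}

The function $f$ is Lipschitz on $[\kappa,\infty)$ for each $\kappa>-1$.
Therefore $t\mapsto f(q(t))\in\L^1$ and $(t,x)\mapsto k(t,x)$ are continuous
for $t>0$. They are continuous up to $t=0$ if
$\operatorname{ess\,inf}\bar q>-1$.

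\subsection{Reduction to a Hamilton--Jacobi equation}

Define
\[
v(t,x)\doteq\int_{-\infty}^xq(t,y)\,dy,\qquad \bar v\doteq v(0,\cdot),\qquad
\bar U(x)\doteq\int_0^x\bar v(y)\,dy,\qquad
U(t,x)\doteq\bar U(x)+\int_0^tk(s,x)\,ds .
\]
The functions $v,U$ are continuous, $|v|\le\mu$, and
\[
v_x=q,\qquad v_t=-kf(q)=k_x,\qquad U_x=v,\qquad U_t=k,\qquad U(t,0)=t .
\]
Hence $(t,x)\mapsto(x,U(t,x))$ is a $C^1$ diffeomorphism of $\{t>0,\ x<0\}$ onto
\[
\Omega\doteq\{(x,U):\ x<0,\ U>\bar U(x)\},
\]
and a homeomorphism between the closures. Note that $\Omega$ depends only on
$\bar q$. Define $V\in C(\overline\Omega)\cap W^{1,1}_{loc}(\Omega)$ by
$V(x,U(t,x))=v(t,x)$. The chain rule gives $V_U=-f(q)$ and $V_x+VV_U=q$. Thus
\eqref{HJ} holds a.e.\ in $\Omega$, and $V(x,\bar U(x))=\bar v(x)$.

By \eqref{f}, $\phi'$ is an increasing bijection from $(-\infty,f_\infty)$ onto
$(0,\infty)$. The Legendre transform $\phi^*(a)=\sup_r\{ar-\phi(r)\}$ is
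nonnegative, convex and continuous on $[0,\infty)$. It is $C^1$ on
$(0,\infty)$, with
\[
\phi^*(\phi'(r))=r\phi'(r)-\phi(r),\qquad (\phi^*)'(\phi'(r))=r .
\]
For $y<x<0$, a pair $(\gamma,z)$ of $C^1$ functions on $[y,x]$ is called a
\emph{path} if
\begin{equation}\label{path}
a\doteq\gamma'-z\ge0,\qquad z'=-\phi^*(a),\qquad
(s,\gamma(s))\in\Omega\quad\text{for }y<s\le x .
\end{equation}

\begin{lemma}\label{below}
If a path satisfies $z(y)=V(y,\gamma(y))$, then $z(x)\le V(x,\gamma(x))$.
\end{lemma}

\begin{proof}
Set $D(s)=V(s,\gamma(s))-z(s)$. If $D(x)<0$, there is $s_0$ with $D(s_0)=0$ and
$D<0$ on $(s_0,x]$. Let $s_0<s_1<s_2\le x$. For a.e.\ small $\eps$, the function
$V^\eps(s)=V(s,\gamma(s)+\eps)$ is absolutely continuous on $[s_1,s_2]$.
By \eqref{HJ}, with $r=-V_U$,
\[
(V^\eps)'=\phi(r)-(\gamma'-V^\eps)\,r\ge-\phi^*(\gamma'-V^\eps).
\]
As $\eps\to0$, $\gamma'-V^\eps$ converges uniformly to $a+|D|>0$. Therefore
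\[
D(s_2)-D(s_1)\ge\int_{s_1}^{s_2}\big[\phi^*(a)-\phi^*(a+|D|)\big]ds
\ge-C\int_{s_1}^{s_2}|D|\,ds .
\]
Here $C$ is independent of $s_1,s_2$, because $(\phi^*)'$ is bounded from above
on bounded sets. Letting $s_1\to s_0$ and using Gronwall's lemma we get
$D(x)=0$, a contradiction.
\end{proof}

\paragraph{Extremals.} Given $x<0$ and $r<f_\infty$, let
\begin{equation}\label{ell}
\ell(s)\doteq1+r(x-s),\qquad\rho(s)\doteq r/\ell(s),
\end{equation}
so that $\rho'=\rho^2$ and $\rho(x)=r$. A path on $[y,x]$ is an \emph{extremal
with parameter $r$} if $\ell(y)\ge0$ and $a=\phi'(\rho)$ on $(y,x]$. Along an
extremal $z'=\phi(\rho)-\rho\phi'(\rho)$, and differentiation shows that
\begin{equation}\label{inv}
(\ell z+r\gamma)'=\ell\,\phi(\rho),\qquad \big(z+\Gamma(\phi(\rho))\big)'=0 .
\end{equation}
Integrating \eqref{path}, with $h=x-y$, we also get
$\gamma(x)-\gamma(y)-hz(y)=F(h,r)$, where
\begin{equation}\label{F}
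F(h,r)\doteq\int_0^h\Big[s\,\phi\Big(\frac r{1+rs}\Big)
+\frac1{1+rs}\,\phi'\Big(\frac r{1+rs}\Big)\Big]ds .
\end{equation}
The integrand has the form $a-s\phi^*(a)$ with $0<a\le\phi'(r)$. By dominated
convergence, $F$ is continuous on $\{h\ge0,\ r<f_\infty,\ 1+rh\ge0\}$. It is
$C^1$ where $1+rh>0$, and for $h>0$
\begin{equation}\label{Fr}
F_r(h,r)=\int_0^h\phi''\Big(\frac r{1+rs}\Big)\frac{ds}{(1+rs)^3}>0 .
\end{equation}

\subsection{Backward characteristics}

A locally Lipschitz nondecreasing curve $x=\xi(t)$ in $\{t>0,\ x<0\}$ is called
a \emph{descent curve} if, for every constant $p>-1$, the function
\begin{equation}\label{desc}
t\mapsto v(t,\xi(t))-p\,\xi(t)+f(p)\int^tk(s,\xi(s))\,ds
\end{equation}
is nonincreasing. The next result is proved in the Appendix.

\begin{proposition}\label{exist}
For every $t>0$, $x<0$ there is a descent curve on $(0,t]$ with $\xi(t)=x$. If
$\bar q\ge\kappa_0>-1$, it can be chosen with $\dot\xi\le e^\mu f'(\kappa_0)$.
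\end{proposition}

A $C^1$ curve $\xi$ is called a \emph{characteristic} if there is a solution
$\rho<f_\infty$ of $\rho'=\rho^2$ on its range such that, with
$p(t)=\phi(\rho(\xi(t)))$,
\begin{equation}\label{char}
\dot\xi=kf'(p),\qquad \frac d{dt}v(t,\xi(t))=p\,\dot\xi-kf(p).
\end{equation}
Then $\dot p=kf(p)^2$. Moreover the values of $(U,v)$ along $\xi$, regarded as
functions of $s=\xi(t)$, form an extremal. By concavity of $f$, every
characteristic is a descent curve. There is a local converse.

\begin{lemma}\label{local}
Let $P$ be a point of $\{t>0,\ x<0\}$ and $0<c_1<c_2$. Every descent curve on
$[t_1,t_2]$ which lies in a sufficiently small neighborhood of $P$, and whose
average speed belongs to $[c_1,c_2]$, is a characteristic.
\end{lemma}

\begin{proof}
Let $P_1=(t_1,y)$ and $P_2=(t_2,x)$ be the end points, and $h=x-y$. Since
$U\in C^1$,
\[
A\doteq U(P_2)-U(P_1)-h\,v(P_1)=\big(k(P)+o(1)\big)(t_2-t_1)
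\]
as the neighborhood shrinks. So $A/h$ stays in a compact subset of
$(0,\infty)$. Since $F(h,r)/h\to\phi'(r)$ as $h\to0$, the equation $F(h,r)=A$
has a solution $r$ in a fixed compact subset of $(-\infty,f_\infty)$.
Solve the two equations in \eqref{path} with $a=\phi'(\rho)$, $\rho$ as in
\eqref{ell}, and $(\gamma,z)(y)=(U,v)(P_1)$. The derivatives are bounded, so
$(s,\gamma(s))$ stays in $\Omega$. We obtain an extremal with
$\gamma(x)=U(P_2)$, and Lemma~\ref{below} gives $z(x)\le v(P_2)$.

Along $\xi$, the function $v$ is continuous and nonincreasing (take $p=0$ in
\eqref{desc}). With $p(t)=\phi(\rho(\xi(t)))$, consider on $[t_1,t_2]$ the measure
\[
d\nu\doteq p\,d\xi-kf(p)\,dt-dv .
\]
Approximating $p$ uniformly by step functions, we see from \eqref{desc} that
$\nu\ge0$. Since $dU=k\,dt+v\,d\xi$ and $\ell f(p)=r$, we have
$\ell\,d\nu=\ell p\,d\xi-d(\ell v+rU)$. By \eqref{inv},
\[
\int\ell\,d\nu=\big[\ell z+r\gamma\big]_y^x-\big[\ell v+rU\big]_{P_1}^{P_2}
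=z(x)-v(P_2)\le0 .
\]
Hence $\nu=0$, which is the second equation in \eqref{char}. By \eqref{desc}, for
a.e.\ $t$ the value $p(t)$ then minimizes
$\tilde p\mapsto\tilde p\,\dot\xi-kf(\tilde p)$. Thus $\dot\xi=kf'(p)$ a.e.,
and the right hand side is continuous.
\end{proof}

Let $\G_t$ be the set, of full measure, of those $x<0$ at which $v(t,\cdot)$ is
differentiable. On $\G_t$ we use the representative $q(t,x)=v_x(t,x)$.

\begin{theorem}\label{rep}
Let $t>0$, $x\in\G_t$ and $r=f(q(t,x))$. There is a characteristic $\xi$ on
$(0,t]$ with $\xi(t)=x$ and $\rho(x)=r$. Its foot $y=y(x)\doteq\xi(0+)$ and the
length $h\doteq x-y$ have the following properties.
\begin{itemize}
\item[(i)] $0<h\le1+e^\mu f'(\phi(-1))\,t$. The values of $(U,v)$ along $\xi$
form an extremal on $[y,x]$ that starts from $(\bar U(y),\bar v(y))$. In
particular $1+rh\ge0$ and
\begin{equation}\label{key}
F(h,r)=U(t,x)-\bar U(y)-h\,\bar v(y).
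\end{equation}
\item[(ii)] Characteristics from distinct points of $\G_t$ do not meet at
positive times. In particular $x\mapsto y(x)$ is nondecreasing.
\item[(iii)] If $f_\infty=\infty$, then $q(t,x)\le C(f,\mu,t_0)$ for
$t\ge t_0>0$.
\item[(iv)] If $\bar q$ is continuous and $\inf\bar q>-1$, then $1+rh>0$ and
\begin{equation}\label{foot}
f(\bar q(y))=\frac r{1+rh},\qquad
\Gamma(q(t,x))-\Gamma(\bar q(y))=\bar v(y)-v(t,x)\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\xi$ be given by Proposition~\ref{exist}.

\smallskip\noindent\textbf{Speed at the end point.}
Put $q_0=q(t,x)$, $k_0=k(t,x)$ and $\lambda=k_0f'(q_0)$. Almost everywhere,
\begin{equation}\label{seg}
v_t+\lambda v_x=\lambda q-kf(q)\ge-\lambda\,\phi^*(k/\lambda).
\end{equation}
Both $v$ and the right hand side are continuous, so \eqref{seg} can be
integrated along every segment of speed $\lambda$. At $(t,x)$ the right hand
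side equals $\lambda q_0-k_0f(q_0)$. Let $d=x-\xi(t-\delta)=O(\delta)$ and
$B=v(t,x)-v(t-\delta,x-d)$. Integrate from $(t-\delta,x-d)$ to
$(t,x-d+\lambda\delta)$, and use the differentiability of $v(t,\cdot)$ at $x$.
This gives the first of the inequalities
\[
q_0d-\delta k_0f(q_0)+o(\delta)\le B\le p\,d-\delta k_0f(p)+o(\delta);
\]
the second holds for each $p>-1$ by \eqref{desc}. If $\lambda'$ is a limit point
of $d/\delta$ as $\delta\to0$, then $q_0$ minimizes
$p\mapsto p\lambda'-k_0f(p)$, so $\lambda'=\lambda$. Thus
$\dot\xi(t)=\lambda>0$. By Lemma~\ref{local}, $\xi$ is a characteristic near its
end point, with $p(t)=q_0$.

\smallskip\noindent\textbf{Continuation.}
Let $(t_*,t]$ be the largest interval of this form on which $\xi$ is a
characteristic. There $p\le q_0$, so $\dot\xi\ge e^{-\mu}f'(q_0)$. If $t_*>0$,
Lemma~\ref{local} applies on $[t_*-\delta,t_*+\delta]$ for small $\delta$. The two
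functions $\rho$ are determined by the speed, so they agree on the overlap.
This contradicts maximality. Hence $t_*=0$.

\smallskip\noindent\textbf{Properties (i)--(iv).}
If $r\ne0$ then $(1/\rho)'=-1$, so the set $\{\rho\le-1\}$ has length at most
$1$. Outside this set $\dot\xi\le e^\mu f'(\phi(-1))$, which bounds $h$. The
function $a=\phi'(\rho)$ is positive and nondecreasing, so it extends
continuously to $s=y$. This proves (i).

Suppose that the characteristics $\xi_1,\xi_2$ from $x_1<x_2$ meet at a time
$t_*>0$. The curve that follows $\xi_1$ before $t_*$ and $\xi_2$ afterwards is a
descent curve, hence $C^1$ by Lemma~\ref{local}. So $\rho_1=\rho_2$, and the two
extremals coincide on $[\xi_1(t_*),x_1]$. At the time $t'<t$ when
$\xi_2(t')=x_1$ we get $U(t',x_1)=U(t,x_1)$, which is impossible. This proves (ii).

For (iii) we may assume $q_0>0$. Then $p$ increases from $p_0=p(0+)>0$ to $q_0$.
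The function $g(p)=f(p)-pf'(p)$ increases for $p>0$. It tends to $f_\infty$,
because $f(p)\ge g(p)\ge f(n)-nf'(p)$ for every $n>0$. By \eqref{char} and
\eqref{inv},
\[
e^{-\mu}\,t\,g(p_0)\le\bar v(y)-v(t,x)=\Gamma(q_0)-\Gamma(p_0)\le2\mu .
\]
If $f_\infty=\infty$, this bounds first $p_0$ and then $q_0$.

In case (iv) the speed of $\xi$ is bounded, so $p_0>-1$ and $\ell(y)=1+rh>0$.
Moreover $k$ is continuous up to $t=0$ and $\bar v\in C^1$. We repeat the first
step at $(0,y)$ with $\lambda=k(0,y)f'(\bar q(y))$, integrating \eqref{seg} from
$(0,\xi(\delta)-\lambda\delta)$ to $(\delta,\xi(\delta))$. This gives
$\dot\xi(0+)=\lambda$, that is, $p_0=\bar q(y)$. Now \eqref{foot} follows from
\eqref{ell} and \eqref{inv}.
\end{proof}

\section{Well-posedness and stability of the nonlocal equation}\label{sec:3}

We now prove Theorem~\ref{main}. Part (a) is obtained in
Subsection~\ref{sec:a}, parts (b) and (c) in Subsections~\ref{sec:tv}
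and~\ref{sec:lip}, and part (d) in Subsection~\ref{sec:sharp}.

\subsection{Uniqueness and global existence for integrable data}\label{sec:a}

\paragraph{Uniqueness.}
Let $q_1,q_2$ be solutions with the same datum, so that $V_1,V_2$ are defined on
the same set $\Omega$ and agree on the graph of $\bar U$. By
Theorem~\ref{rep}(i), for a dense set of points $(x,U)\in\Omega$ there is a path
that starts from some $(\bar U(y),\bar v(y))$ and has $\gamma(x)=U$,
$z(x)=V_1(x,U)$. Lemma~\ref{below}, applied to $q_2$, gives $V_1\le V_2$. By
symmetry $V_1=V_2=V$.

Define $\Theta\in C^1(\Omega)$ by $\Theta(x,U_1(t,x))=t$. Then
$\Theta_x+V\Theta_U=0$. Since $\partial_xU_2=V(x,U_2)$, the function
$x\mapsto\Theta(x,U_2(t,x))$ is constant, and its value at $x=0$ is $t$. Hence
$U_1=U_2$ and $q_1=q_2$.

\begin{proposition}\label{compact}
Let $q_n$ be entropy weak solutions such that $\bar q_n\to\bar q\in\X$ in $\L^1$
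and $\|f(\bar q_n)\|_{\L^1}$ is bounded. Then $q_n$ converges in
$C([0,T];\L^1)$, for every $T$, to an entropy weak solution with datum $\bar q$.
\end{proposition}

\begin{proof}
We may use the same $\mu$ for all $n$. The main point is that the set
$\{q_n(t):\ n\ge1,\ 0\le t\le T\}$ is precompact in $\L^1$. Each $q_n$ is
continuous in time. After relabeling, it therefore suffices to find a convergent
subsequence of $q_n(t_n)$ when $t_n\to t$. By \eqref{bounds} the tails at
$-\infty$ are uniformly small, so we work on an interval $[-R,0]$.

\smallskip\noindent\textbf{The case $t=0$.}
Given $\eps>0$, choose finitely many $\alpha_i>-1$ and nonnegative
$\chi_i\in C^1_c((-\infty,0])$ with $\sum\chi_i=1$ on $[-R,0]$ and
$\sum\int|\bar q-\alpha_i|\chi_i\le\eps$. The flux in \eqref{kru} is
nonnegative, so \eqref{kru} and \eqref{bounds} give
\[
\int|q_n(t_n)-\alpha_i|\,\chi_i\,dx\le\int|\bar q_n-\alpha_i|\,\chi_i\,dx+C_it_n
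\]
with $C_i$ independent of $n$. Summing over $i$, we get
$\limsup\|q_n(t_n)-\bar q\|_{\L^1(-R,0)}\le2\eps$.

\smallskip\noindent\textbf{The case $t>0$.}
The functions $q_n(t_n)>-1$ are equi-integrable, by \eqref{equi} if
$f_\infty<\infty$ and by Theorem~\ref{rep}(iii) otherwise. It remains to prove
a.e.\ convergence. The functions $U_n(t_n,\cdot)$ are uniformly Lipschitz, and the
feet $y_n(\cdot)$ are monotone and locally bounded. Along a subsequence,
$U_n(t_n,\cdot)\to U_*\ge\bar U+e^{-\mu}t$ locally uniformly and $y_n\to y$ a.e.
Thus for a.e.\ $x$, identity \eqref{key} reads $F(h_n,r_n)=A_n$, where
\[
r_n=f(q_n(t_n,x)),\qquad h_n\to h=x-y,\qquad
A_n\to A=U_*(x)-\bar U(y)-h\bar v(y).
\]
By \eqref{lower} and Fatou's lemma, $r\doteq\liminf r_n$ lies in
$(-\infty,f_\infty)$ for a.e.\ $x$. By continuity, $1+rh\ge0$ and $F(h,r)=A$.
We have $h>0$, since otherwise $F(h,r)=0<A$. If $r<r'<f_\infty$, then
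$F(h,r')>A$ by \eqref{Fr}. For large $n$ this gives $F(h_n,r')>A_n$, hence
$r_n<r'$. Therefore $r_n\to r$ and $q_n(t_n,x)\to\phi(r)$.

\smallskip\noindent\textbf{Passage to the limit.}
The fluxes $k_nf(q_n)$ are bounded in $\L^1(\R_-)$, so the maps $t\mapsto q_n(t)$
are equicontinuous in the sense of distributions. On a compact subset of $\L^1$
this topology coincides with the norm topology. By Ascoli's theorem a
subsequence converges to some $q$ in $C([0,T];\L^1)$ for all $T$. By
\eqref{lower}, $f(q_n(t))\to f(q(t))$ in $\L^1$ and $k_n(t)\to k(t)$ in
$\L^\infty$, locally uniformly for $t>0$. So $q$ satisfies (H1) and the
conservation law. Inequality \eqref{kru} passes to the limit whenever
$\{q=\alpha\}$ is a null set. For the remaining, countably many, values it
follows by averaging the two one-sided limits in $\alpha$. By uniqueness, the
whole sequence converges.
\end{proof}

\paragraph{Existence.}
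Let $\bar q\in\X$. Cutting off and mollifying $\max\{\bar q,-1+1/n\}$, we obtain
smooth, compactly supported $\bar q_n\to\bar q$ in $\L^1$ with
$\inf\bar q_n>-1$. The norms $\|f(\bar q_n)\|_{\L^1}$ are bounded, by Jensen's
inequality for the convex function $f^-$ and because $f(q)^+\le f'(0)q^+$. These
data have solutions by \cite[Theorem~1]{AS}, and Proposition~\ref{compact}
completes the proof of (a). A solution defined only on $[0,T]$ can be continued
from $q(T)\in\X$, so uniqueness also holds on bounded time intervals.

\subsection{Uniform bounds on the total variation}\label{sec:tv}

From now on, $C$ and $c$ are positive constants that depend only on
$f,C_0,\kappa_0$. Mollification with a kernel supported in $(0,1/n)$ maps $\B$
and $\D$ into themselves, produces smooth BV functions, and preserves the
property of vanishing for $x<-R$. By (a) and the lower semicontinuity of the
total variation, it is enough to prove (b) and (c) for smooth BV data.

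For such data in $\B$ we can take $\mu=C$. By \eqref{foot}, both $q$ and the
functions $p$ along characteristics take values in a fixed interval
$[\kappa_0,C]$. By \eqref{char},
\begin{equation}\label{h}
ct\le h\le Ct .
\end{equation}

\begin{proposition}\label{TV}
Let $\bar q\in\B$ be smooth, $t>0$ and $r=f(q(t,\cdot))$. On every interval $I$
of length $R$ one has $\tv_I\{r\}\le C(1+R/t)$. If $\bar q\in\D$, then
$\tv\{r\}\le C$.
\end{proposition}

\begin{proof}
\textbf{A one-sided bound.} Take two characteristics $\xi_1<\xi_2$ ending at
time $t$, and set $d=\xi_2-\xi_1$, $e=p_1-p_2$. Recall that $\dot\xi=kf'(p)$,
$\dot p=kf(p)^2$ and $|k_x|\le C$. Where $e>0$ we thus have
$\dot d\ge ce-Cd$ and $\dot e\le C(e+d)$. So $\zeta=e/d$ satisfies
$\dot\zeta\le C(1+\zeta)-c\zeta^2$ where it is positive, and
$\zeta(t)\le C(1+1/t)$. Consequently $r(x)+C(1+1/t)x$ is nondecreasing on $\G_t$.
If $r'$ denotes the a.e.\ derivative, it follows that
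\begin{equation}\label{neg}
\tv_I\{r\}\le2\|r\|_{\L^\infty}+2\int_I(r')^-dx
\end{equation}
on every interval $I$.

\smallskip\noindent\textbf{A sharper bound.}
Put $\bar r=f(\bar q)$ and $\ell_0=1+rh>0$. By \eqref{F} and \eqref{foot},
$F_h(h,r)=h\bar q(y)+\phi'(\bar r(y))/\ell_0$. We differentiate \eqref{key} at a
point where $r'$ and $y'\ge0$ exist, and find
\[
F_r\,r'=v(t,x)-\bar v(y)-h\bar q(y)-(1-y')\,\frac{\phi'(\bar r(y))}{\ell_0}.
\]
Here $h\bar q(y)\le Ch\,\bar r(y)^+=C(rh)^+/(1+rh)\le C$. So the right hand side
is at least $-C(1+\ell_0)/\ell_0$. On the other hand, \eqref{Fr} gives
\[
F_r\ge c\int_0^h\frac{ds}{(1+rs)^3}=c\,\frac{h(1+\ell_0)}{2\ell_0^2}.
\]
Hence
\begin{equation}\label{ole}
(r')^-\le C\,\frac{\ell_0}h=C\Big(\frac1h+r\Big)\qquad\text{a.e.}
\end{equation}
The first assertion follows from \eqref{h}, \eqref{neg}, \eqref{ole} and
$\|r\|_{\L^1}\le\mu$.

\smallskip\noindent\textbf{The bound for data in $\D$.}
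Where $\ell_0>2$ we have $1/h<r$, so that $(r')^-\le Cr$ by \eqref{ole}. Where
$\ell_0\le2$ we differentiate the first identity in \eqref{foot}:
\[
r'=\ell_0^2\,\bar r'(y)\,y'+r^2(1-y')
\ge-4\big(|\bar r'(y)|+\bar r(y)^2\big)\,y' .
\]
Since $y$ is nondecreasing,
$\int(r')^-dx\le C\|r\|_{\L^1}+4\,\tv\{\bar r\}+4\|\bar r\|_{\L^2}^2\le C$.
\end{proof}

As $q(t)=\phi(r)$, this proves the first claim in (b).

\subsection{Lipschitz dependence on the data}\label{sec:lip}

Let $\bar q_1,\bar q_2\in\B$ be smooth BV functions and fix $t>0$. Set
\[
\sigma\doteq\bar q_2-\bar q_1,\qquad
\bar w(x)\doteq\int_{-\infty}^x\sigma,\qquad \bar W(x)\doteq\int_0^x\bar w .
\]
We mark with a superscript $\theta\in[0,1]$ the objects that belong to the datum
$\bar q_1+\theta\sigma$. These data lie in $\B$, and in $\D$ if $\bar q_1,\bar q_2$
do. In any case they lie in a common set $\D_{C_1,\kappa_0}$. By \eqref{old},
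$v^\theta(t,x)$ is Lipschitz in $\theta$ uniformly in $x$; the size of this
Lipschitz constant will play no role. Hence, for a.e.\ $\theta\in(0,1)$,
\[
w(x)\doteq\partial_\theta v^\theta(t,x)\ \ \text{exists for a.e.\ }x,\qquad
W(x)\doteq\partial_\theta U^\theta(t,x)=\int_0^xw\ \ \text{exists for all }x .
\]
Fix such a $\theta$. Below, $\G_t$, $r$, $y$, $h$ refer to the solution
$q^\theta$ at time $t$.

\begin{lemma}\label{lin}
For a.e.\ $x<0$,
\begin{equation}\label{linear}
w(x)+r\,W(x)=(1+rh)\,\bar w(y)+r\,\bar W(y).
\end{equation}
\end{lemma}

\begin{proof}
Take $x\in\G_t$ at which $w(x)$ exists, and let $(\gamma,z)$ be the extremal on
$[y,x]$ given by Theorem~\ref{rep}. For small $\eps$ of either sign, define
\[
\gamma_\eps\doteq\bar U^{\theta+\eps}+b_\eps\,(\gamma-\bar U^\theta),\qquad
b_\eps\doteq\frac{U^{\theta+\eps}(t,x)-\bar U^{\theta+\eps}(x)}
{U^{\theta}(t,x)-\bar U^{\theta}(x)}>0 .
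\]
Let $z_\eps$ solve $z_\eps'=-\phi^*(\gamma_\eps'-z_\eps)$ with
$z_\eps(y)=\bar v^{\theta+\eps}(y)$. We know that $\gamma'-z=\phi'(\rho)\ge c$,
that $\phi^*\in C^1(0,\infty)$, and that $b_\eps$ is differentiable at $\eps=0$.
So $z_\eps$ exists on $[y,x]$ and is differentiable at $\eps=0$. Moreover
$(\gamma_\eps,z_\eps)$ is a path in $\Omega^{\theta+\eps}$ with
$\gamma_\eps(y)=\bar U^{\theta+\eps}(y)$ and
$\gamma_\eps(x)=U^{\theta+\eps}(t,x)$. By Lemma~\ref{below},
\[
z_\eps(x)\le v^{\theta+\eps}(t,x),\qquad\text{with equality at }\eps=0 .
\]
Let $\hat\gamma,\hat z$ be the derivatives of $\gamma_\eps,z_\eps$ at $\eps=0$. The
last inequality forces $\hat z(x)=w(x)$. By construction $\hat\gamma(x)=W(x)$,
$\hat z(y)=\bar w(y)$ and $\hat\gamma(y)=\bar W(y)$. Finally
$\hat z'=-\rho\,(\hat\gamma'-\hat z)$, which by \eqref{ell} means that
$(\ell\hat z+r\hat\gamma)'=0$. Comparing the values at $x$ and $y$ gives
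\eqref{linear}.
\end{proof}

\paragraph{Total variation of $w$.} Introduce
\[
\omega\doteq W-\bar W,\qquad J_0(x)\doteq\int_{y(x)}^x\sigma(s)\,ds,\qquad
J_1(x)\doteq\int_{y(x)}^x(x-s)\,\sigma(s)\,ds .
\]
Since $J_1=\bar W(x)-\bar W(y)-h\bar w(y)$, we can write \eqref{linear} in the two
forms
\begin{equation}\label{two}
w=\bar w\circ y-r\,(\omega+J_1),\qquad\qquad
\omega'+r\omega=-J_0-rJ_1,\quad\omega(0)=0 .
\end{equation}
Because $y$ is monotone, for each $s$ the set $I_s=\{x\in\G_t:\ y(x)<s<x\}$ is
the trace on $\G_t$ of an interval with left end point $s$. Let $\Lambda$ bound
the lengths of these intervals for all $s$ with $\sigma(s)\ne0$. By \eqref{h} we
can take $\Lambda=Ct$. If the data vanish for $x<-R$, we can take
$\Lambda=\min\{Ct,R\}$.

The functions $J_0,J_1$ are the integrals of $\sigma(s)$ against the kernels
$\mathbf 1_{I_s}(x)$ and $(x-s)\mathbf 1_{I_s}(x)$. Therefore
\[
\|J_0\|_{\L^1}\le\Lambda\|\sigma\|_{\L^1},\qquad
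\|J_1\|_{\L^\infty}\le\Lambda\|\sigma\|_{\L^1},\qquad
\tv\{J_1\}\le2\Lambda\|\sigma\|_{\L^1}.
\]
Since $\|r\|_{\L^1}\le\mu$, the linear equation for $\omega$ in \eqref{two} yields
\[
\|\omega\|_{\L^\infty}+\tv\{\omega\}\le C\,\|J_0+rJ_1\|_{\L^1}
\le C\Lambda\|\sigma\|_{\L^1}.
\]
Also $\tv\{\bar w\circ y\}\le\|\sigma\|_{\L^1}$, again by monotonicity. The first
identity in \eqref{two} now shows that, on every interval $I$, a representative
of $w$ satisfies
\[
\tv_I\{w\}\le\Big[1+C\Lambda\big(1+\tv_I\{r\}\big)\Big]\,\|\sigma\|_{\L^1}.
\]

\paragraph{Conclusion.} We restore the index $\theta$. For $\chi\in C^1$ with
compact support in the interior of $I$ and $|\chi|\le1$,
\[
\int\big(q_2(t)-q_1(t)\big)\chi\,dx=-\int_0^1\!\!\int w^\theta\chi'\,dx\,d\theta
\le\operatorname*{ess\,sup}_\theta\,\tv_I\{w^\theta\}.
\]
Hence
\[
\|q_1(t)-q_2(t)\|_{\L^1(I)}\le
\Big[1+C\Lambda\big(1+\sup_\theta\tv_I\{r^\theta\}\big)\Big]
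\|\bar q_1-\bar q_2\|_{\L^1}.
\]
We insert the bounds of Proposition~\ref{TV}. For data in $\D$ and $I=\R_-$ we
get \eqref{new}. For data in $\B$ we get \eqref{loc}, since
$\Lambda(1+R/t)\le C(t+R)$. If the data vanish for $x<-R$, then so do the
solutions, by \eqref{bounds}. In that case we take $I=[-R,0]$ and observe that
$\Lambda(1+R/t)\le CR$. This proves (b) and (c).

\subsection{Optimality of the linear rate}\label{sec:sharp}

We show that a small mass placed uphill changes the speed of a wave that does
not decay. Fix $q_*\in C_c^\infty(-1,0)\cap\D_{C_0/2,0}$, positive on an open
interval and zero elsewhere, and let $m=\int q_*$. Given $t>0$, let $q$ and
$\tilde q^\eps$, $0<\eps\le1$, be the solutions with data
\[
\bar q(x)=q_*(x+2N+2)\qquad\text{and}\qquad \eps\,q_*(x+N).
\]
Both take values in $[0,C]$. By \eqref{foot} and \eqref{h}, their supports can
spread only to the right, with bounded speed. Choose $N$ so large that, up to
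time $2t$, these supports are compact subsets of $(-\infty,-N-2)$ and
$(-N-1,0)$ respectively. The masses $m$ and $\eps m$ are then conserved.

\paragraph{The first wave does not decay.} The points $x\in\G_t$ with
$m/3\le v(t,x)\le m/2$ form a set of positive measure. We apply \eqref{foot} at
such a point. If $\bar v(y)\ge2m/3$, then $\Gamma(q(t,x))\ge\Gamma(0)+m/6$.
Otherwise $m/3\le\bar v(y)\le2m/3$, and then $q(t,x)\ge\bar q(y)\ge c$. In both
cases
\begin{equation}\label{nodecay}
\|f(q(t))\|_{\L^\infty}\ge c,\qquad\text{with $c$ independent of $t$ and $N$.}
\end{equation}

\paragraph{Effect of the second wave.} For $0\le s\le t$ put
\[
\tau_\eps(s)\doteq\int_0^s\exp\Big\{\int_{-\infty}^0f(\tilde q^\eps(s',x))\,dx\Big\}ds',
\qquad q^\eps(s,x)\doteq q(\tau_\eps(s),x)+\tilde q^\eps(s,x).
\]
For small $\eps$ we have $1+c\,\eps m\le\tau_\eps'\le1+C\eps\le2$. The nonlocal
coefficient of $q^\eps$ equals that of $\tilde q^\eps$ for $x>-N-2$, and equals
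$\tau_\eps'(s)\,k(\tau_\eps(s),x)$ for $x<-N-1$. So $q^\eps$ is an entropy weak
solution on $[0,t]$. Its datum $\bar q^\eps$ lies in $\D$, at distance $\eps m$
from $\bar q$. With $\tau=\tau_\eps(t)$,
\[
\|q^\eps(t)-q(t)\|_{\L^1}\ge\|q(\tau)-q(t)\|_{\L^1}
\ge\|v(\tau)-v(t)\|_{\L^\infty}=\Big\|\int_t^\tau kf(q)\,ds\Big\|_{\L^\infty}.
\]
As $\eps\to0$, the average of $kf(q)$ over $[t,\tau]$ converges in $\L^1$ to its
value at time $t$. Since $\tau-t\ge c\,\eps m\,t$ and $k\ge1$, \eqref{nodecay} gives
\[
\liminf_{\eps\to0}\frac{\|q^\eps(t)-q(t)\|_{\L^1}}{\|\bar q^\eps-\bar q\|_{\L^1}}
\ge c\,t .
\]
This proves (d), and completes the proof of Theorem~\ref{main}.\qed

\subsection{The Cauchy problem}\label{sec:line}

Consider \eqref{eq} for $x\in\R$, with $k=\exp\int_x^{+\infty}f(q)\,dy$, and
replace $\R_-$ by $\R$ in all definitions. Section~\ref{sec:2} and the Appendix
apply as they stand, since in Lemma~\ref{apriori} the fluxes are integrable at
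$+\infty$ as well. The uniqueness argument gives $U_2(t,\cdot)=U_1(t',\cdot)$ for
some $t'$. Since $U_i(s,x)-\bar U(x)\to s$ as $x\to+\infty$, we have $t'=t$. In
Proposition~\ref{compact} the right tails are controlled by
\[
\int_{2R}^{+\infty}|q(t)|\,dx\le\int_R^{+\infty}|\bar q|\,dx+\mu e^\mu\,t/R ,
\]
which follows from \eqref{kru} with $\alpha=0$.

For smooth data with compact support and $\inf\bar q>-1$, a solution on any
interval $[0,T]$ is obtained from the problem on a half line, with the boundary
placed so far to the right that the support does not reach it. Hence (a) holds
on $\R$. The constant $L$ does not depend on the position of the boundary, so
(b) and \eqref{loc} hold for these data. They extend to all data in $\D$ and $\B$
by cutting off and mollifying. The solutions in Subsection~\ref{sec:sharp} do
not reach the boundary, so (d) holds as well.

\appendix
\section{Construction of descent curves}

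We prove Proposition~\ref{exist}. The first step is to show that $v$ is a
viscosity subsolution of $v_t+kf(v_x)=0$. For bounded solutions and regular
coefficients, this link between entropy and viscosity solutions is well known.
Here $q$ and $k_x$ are only integrable, so we give a proof.

\begin{lemma}\label{visc}
Let $\psi\in C^1$, and let $v-\psi$ have a local maximum at a point $P$ of
$\{t>0,\ x<0\}$. If $q\ge\kappa>-1$ near $P$, then $\psi_x\ge\kappa$ and
$\psi_t+kf(\psi_x)\le0$ at $P$.
\end{lemma}

\begin{proof}
Near $P$ the function $v-\kappa x$ is nondecreasing in $x$, so
$\alpha\doteq\psi_x(P)\ge\kappa$. Suppose that $\psi_t+kf(\alpha)=2g>0$ at $P$. We
may assume that the maximum is strict and equal to $0$. For small $\delta>0$, let
$\beta=(v-\psi+\delta)^+$ near $P$ and $\beta=0$ elsewhere. Then
$\beta\in W^{1,1}\cap C_c$, and $E=\{\beta>0\}$ shrinks to $P$ as $\delta\to0$. In
this proof $C$ is independent of $\delta$, and $o(1)$ refers to $\delta\to0$.

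Write $k(f(q)-f(\alpha))=b\,(q-\alpha)$, with $0\le b\le e^\mu f'(\kappa)$ near
$P$. For small $\delta$, a.e.\ on $E$,
\begin{equation}\label{beta}
\beta_t+b\beta_x=-\psi_t-kf(\alpha)+b\,(\alpha-\psi_x)\le-g .
\end{equation}
Let $Y=\iint|\beta_x|>0$. Integrating \eqref{beta} and using $\iint\beta_t=0$, we
get $|E|\le CY$.

The entropy $\eta=(q-\alpha)^-$ and its flux $b\eta$ are bounded near $P$. By
mollification, $\beta$ is therefore an admissible test function in \eqref{semi}.
Together with \eqref{beta} this gives
\[
g\iint_E\eta\le C\iint\beta\,|f(q)|\le o(1)\int\max_x\beta(t,x)\,dt\le o(1)\,Y .
\]
In the middle step we used that the functions $f(q(t))$, for $t$ in a compact
subset of $(0,\infty)$, form a compact and hence equi-integrable subset of
$\L^1$. Finally, since $\iint\beta_x=0$,
\[
Y=2\iint_E(q-\psi_x)^-\le2\iint_E\eta+o(1)\,|E|\le o(1)\,Y ,
\]
which is a contradiction.
\end{proof}

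We also use the following standard fact. It combines the comparison principle
in a cone of dependence with the Hopf--Lax formula; see \cite[Chapter~III]{BCD}.
\emph{Let $H:\R\to\R$ be concave, nondecreasing and Lipschitz with constant
$\lambda$. Let $u$ be a continuous viscosity subsolution of $u_t+H(u_x)=0$ near
the triangle $\{(s,y):\ t-\delta\le s\le t,\ |y-x|\le\lambda(t-s)\}$. Then there is
$y\in[x-\lambda\delta,x]$ such that}
\begin{equation}\label{HL}
u(t,x)-u(t-\delta,y)\le p\,(x-y)-\delta H(p)\qquad\text{for all }p\in\R .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{exist}]
It suffices to construct the curve on $[t/2,t]$, since the construction can be
repeated on $[t/4,t/2]$, and so on. By \eqref{lower}, $q$ has a lower bound
$\kappa\in(-1,0]$ for times larger than $t/4$; if $\bar q\ge\kappa_0>-1$ we take
$\kappa=\kappa_0$. Put $\lambda=e^\mu f'(\kappa)$. Let $f_n$ be the continuous
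function on $\R$ that equals $f$ on $[\kappa,n]$, is constant on $[n,\infty)$, and
has slope $f'(\kappa)$ on $(-\infty,\kappa]$. It is concave and $f_n\ge f$ on
$(-1,n]$. On $[\kappa,\infty)$ it is bounded and $f_n\le f$.

By Lemma~\ref{visc} and the continuity of $k$, for each point $P$ of the rectangle
$[t/2,t]\times[x-\lambda t,x]$ the function $v$ is a viscosity subsolution with
Hamiltonian $H=k(P)f_n-1/n$ in a ball around $P$. The radius depends on $n$ but
not on $P$. Divide $[t/2,t]$ into equal steps $\delta_n\le1/n$, so small that the
triangles above fit into these balls. Starting from $P_0=(t,x)$ and applying
\eqref{HL} repeatedly, we find points $P_j=(t-j\delta_n,x_j)$ with
$0\le x_j-x_{j+1}\le\lambda\delta_n$ and
\[
v(P_j)-v(P_{j+1})\le p\,(x_j-x_{j+1})-\delta_n\,k(P_j)f(p)+\delta_n/n,
\qquad -1<p\le n .
\]
A subsequence of the polygonal lines through these points converges uniformly
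to a curve $\xi$ with $0\le\dot\xi\le\lambda$. We fix $p$, sum the inequalities
between two given times, and let $n\to\infty$. This shows that the function in
\eqref{desc} is nonincreasing.
\end{proof}

\end{document}
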